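\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{assum}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dk}{\mathcal{D}_*^\kappa}

\begin{document}

\begin{center}
{\sc\Large A short convergence proof for distributed asynchronous learning vector quantization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Patra's Asynchronous Theorem asserts that processors running on-line $k$-means, and averaging delayed copies of each other's quantizers, reach a consensus and approach one connected component of the critical set of the distortion. We give a short proof from first principles. It uses no G-Lemma, no continuous-time interpolation and no martingale convergence theorem. The original statement allows either of two hypotheses on the network. Our proof covers the first in full, and the second whenever the mixing estimate invoked in the original proof is true. A restriction is unavoidable: we show by an example that the statement is false under the second hypothesis alone.
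\end{abstract}

\section{Introduction}

When a stream of data is too large for one machine, it is natural to divide it among several machines and let them average their results as messages arrive. For clustering, the local computation can be Competitive Learning Vector Quantization (CLVQ), or on-line $k$-means, in which each observation attracts the nearest of $\kappa$ prototypes. This is a stochastic gradient method. Its cost function, the distortion $C$, is not convex, and the gradient is singular where two prototypes meet.

Pag\`es \cite{Pag} proved that CLVQ approaches critical points of $C$ on trajectories whose prototypes stay apart, using the G-Lemma of Fort and Pag\`es \cite{FP}. Patra \cite{Pat} carried this result over to the asynchronous model of Tsitsiklis \cite{Tsi} and Tsitsiklis et al.\ \cite{TBA}. In the resulting algorithm, Distributed Asynchronous Learning Vector Quantization (DALVQ), an active processor $i$ computes
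\[
w^i(t+1)=\sum_{j=1}^M a^{i,j}(t)\,w^j(\tau^{i,j}(t))-\varepsilon^i_{t+1}H\big(\z^i_{t+1},w^i(t)\big),
\]
that is, an average of delayed quantizers plus a CLVQ step. We know of no other proof of the main result of \cite{Pat}, which is Theorem 4.2 there (we use the arXiv numbering). Among related results, that of Bertsekas and Tsitsiklis \cite{BT00} requires a globally Lipschitz gradient, and that of Dasgupta et al.\ \cite{DMS} concerns on-line $k$-means on one processor.

The proof in \cite{Pat} follows an agreement vector $w^\star(t)$. It keeps several line segments away from the singular set, proves that two error series converge, builds a supermartingale, and concludes with an asynchronous G-Lemma, whose proof is sketched by reference to \cite{FP}. We keep the agreement vector and the device of stopping when its prototypes come close. Two observations replace the rest.
\begin{itemize}
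\item The distortion has a quadratic upper bound at \emph{every} point, and the Lipschitz estimate for its gradient needs separated prototypes at only \emph{one} of the two points compared. So no segment has to be controlled.
\item The agreement vector moves by $O(1/t)$ per step, whatever the noise. It is therefore enough to know that $\sum_t\|\nabla C(w^\star(t))\|^2/t$ is finite, and this follows by summing expectations. The cube of the gradient norm then has summable increments, and so the gradient tends to zero.
\end{itemize}
We also prove the facts on the distortion and on averaging that \cite{Pat} quotes from other sources.

The individual tools have precedents. The quadratic bound appears in Dasgupta et al.\ \cite[Lemma 4.3]{DMS}. For smooth problems on one processor, Li and Orabona \cite{LO} sum expectations and then apply a deterministic lemma of Alber et al.\ \cite{AIS} and Mairal \cite{Mai}. The passage to cubes is a discrete form of Tao's alternative to Barb\u{a}lat's lemma \cite{Tao} (see also Farkas and Wegner \cite{FW}). The final connectedness argument is classical (see Ostrowski \cite{Ost}).

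One correction to the statement is needed. The theorem in \cite{Pat} is stated under either of two sets of network assumptions, $(\mathrm{AsY})_1$ and $(\mathrm{AsY})_2$, and its proof rests on a geometric mixing estimate that $(\mathrm{AsY})_2$ does not imply. We work under a connectivity assumption which follows from $(\mathrm{AsY})_1$ and is \emph{equivalent} to that estimate. Under $(\mathrm{AsY})_2$ alone, all four conclusions of the theorem can fail.

Section 2 gives the estimates on the distortion and Section 3 those on the network. Section 4 states the theorem and the counterexample, and ends with an Annex containing the proofs.

\section{Quantization and CLVQ algorithm}

\subsection{The quantization problem}

Let $\mu$ be a probability measure on $\R^d$. All norms are Euclidean.

\begin{assum}[Density]\label{a:mu}
The support $\G$ of $\mu$ is compact and convex, and $\mu$ has a Lebesgue density bounded by a constant $p$.
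\end{assum}

The distortion of a quantizer $w=(w_1,\dots,w_\kappa)\in(\R^d)^\kappa$ is
\[
C(w)\triangleq\frac12\int_\G\min_\ell\|\z-w_\ell\|^2\,d\mu(\z).
\]
The Vorono\"i cell $W_\ell(w)$ consists of the $\z\in\G$ that are strictly closer to $w_\ell$ than to every $w_k\ne w_\ell$. If several prototypes coincide, the least index receives the cell and the other indices receive the empty set. For every $w$, the cells partition $\G$ up to finitely many hyperplanes, hence up to a $\mu$-null set. Put
\[
H(\z,w)\triangleq\big((w_\ell-\z)\Ind_{\{\z\in W_\ell(w)\}}\big)_{1\le\ell\le\kappa},
\qquad
h(w)\triangleq\int_\G H(\z,w)\,d\mu(\z).
\]
A CLVQ step of size $\varepsilon$ replaces $w$ by $w-\varepsilon H(\z,w)$.

Let $\sep(w)\triangleq\min_{k\ne\ell}\|w_k-w_\ell\|$, with the value $\infty$ if $\kappa=1$, and let $\Dk\triangleq\{\sep>0\}$. The distance from $w$ to the complement of $\Dk$ equals $\sep(w)/\sqrt2$. The critical set $\{\nabla C=0\}$ is understood as a subset of $\Dk$.

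\subsection{Basic properties}

Fix an open ball $O\supset\G$ and let $D$ be its diameter. For $w\in O^\kappa$ we have $\|H(\z,w)\|\le D$ and $\|h(w)\|\le D$. Statements 2 and 3 below are versions of results of Pag\`es \cite{Pag}. In statement 2, no separation is required of $v$ or of the segment $[v,w]$.

\begin{lemma}\label{l:geo}
Let Assumption \ref{a:mu} hold and let $v,w\in O^\kappa$.
\begin{enumerate}
\item $C(v)\le C(w)+\langle h(w),v-w\rangle+\frac12\|v-w\|^2$.
\item If $\sep(w)\ge\delta>0$, then $\|h(v)-h(w)\|\le L_\delta\|v-w\|$, where $L_\delta\triangleq1+4\kappa^2pD^{d+1}/\delta$.
\item If $\sep(w)>0$, then $C$ is differentiable at $w$ and $\nabla C(w)=h(w)$.
\end{enumerate}
\end{lemma}

\section{General distributed asynchronous algorithm}

\subsection{Model description}

Each processor $i\in\{1,\dots,M\}$ starts from a given $w^i(0)\in(\R^d)^\kappa$ and updates its version by
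\begin{equation}\label{e:model}
w^i(t+1)=\sum_{j=1}^Ma^{i,j}(t)\,w^j(\tau^{i,j}(t))+s^i(t),\qquad t\ge0.
\end{equation}
The weights $a^{i,j}(t)$ and the integer times $\tau^{i,j}(t)\ge0$ are deterministic. In this section the descent terms $s^i(t)$ are arbitrary. The communication graph at time $t$ has vertices $1,\dots,M$ and edges $E(t)\triangleq\{(j,i):a^{i,j}(t)>0\}$.

\begin{assum}[Delays and weights]\label{a:weights}
There are an integer $B_1\ge1$ and $\alpha\in(0,1)$ such that, for all $i,j,t$,
\begin{enumerate}
\item $t-B_1<\tau^{i,j}(t)\le t$ and $\tau^{i,i}(t)=t$;
\item $a^{i,j}(t)\in\{0\}\cup[\alpha,1]$, $a^{i,i}(t)\ge\alpha$ and $\sum_ka^{i,k}(t)=1$.
\end{enumerate}
\end{assum}

\begin{assum}[Uniform connectivity]\label{a:conn}
There is an integer $B_2\ge1$ such that $E(t)\cup\dots\cup E(t+B_2-1)$ is strongly connected for every $t\ge0$.
\end{assum}

Both sets of network assumptions in \cite{Pat} contain Assumption \ref{a:weights} and require $\bigcup_{u\ge t}E(u)$ to be strongly connected for every $t$. Each adds one condition.
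\begin{itemize}
\item $(\mathrm{AsY})_1$: an edge that occurs infinitely often occurs in every time window of some fixed length.
\item $(\mathrm{AsY})_2$: each occurrence of an edge is within a bounded time of an occurrence of the reversed edge.
\end{itemize}
For large $t$, the set $\bigcup_{u\ge t}E(u)$ consists exactly of the edges that occur infinitely often. Hence $(\mathrm{AsY})_1$ implies Assumption \ref{a:conn}. We return to $(\mathrm{AsY})_2$ in Section \ref{s:sym}.

\subsection{The agreement algorithm}

Without descent terms, \eqref{e:model} becomes the agreement algorithm
\begin{equation}\label{e:agree}
x^i(t+1)=\sum_{k=1}^Ma^{i,k}(t)\,x^k(\tau^{i,k}(t)).
\end{equation}
Given a processor $j$ and an integer $r\ge-1$, set $x^i(t)=0$ for all integers $t\le r$, set $x^i(r+1)=\Ind_{\{i=j\}}$, and apply \eqref{e:agree} for $t\ge r+1$. We write $\phi^{i,j}(t,r)\triangleq x^i(t)$ for this response to a unit impulse. With the convention $s^j(-1)\triangleq w^j(0)$, the linearity of \eqref{e:model} gives
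\begin{equation}\label{e:super}
w^i(t)=\sum_{r=-1}^{t-1}\sum_{j=1}^M\phi^{i,j}(t,r)\,s^j(r).
\end{equation}

\subsection{Asymptotic consensus}

Estimate \eqref{e:mix} below goes back to Tsitsiklis \cite{Tsi}. We prove it by the classical method of shrinking the range of values (see Bertsekas and Tsitsiklis \cite[Section 7.3]{BT89}, Blondel et al.\ \cite{BHOT} and Charron-Bost \cite{CB}).

\begin{lemma}\label{l:mix}
Let Assumption \ref{a:weights} hold. Then Assumption \ref{a:conn} holds if and only if there are constants $A,\eta>0$, $\rho\in(0,1)$ and numbers $\phi^j(r)$ such that, for all $i,j$ and $t>r\ge-1$,
\begin{equation}\label{e:mix}
\eta\le\phi^j(r)\le1,\qquad|\phi^{i,j}(t,r)-\phi^j(r)|\le A\rho^{t-r}.
\end{equation}
\end{lemma}

Whenever the limits $\phi^j(r)=\lim_t\phi^{i,j}(t,r)$ exist and do not depend on $i$, the \emph{agreement vector} is defined by
\begin{equation}\label{e:star}
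w^\star(t)\triangleq\sum_{r=-1}^{t-1}\sum_{j=1}^M\phi^j(r)\,s^j(r).
\end{equation}

\section{Distributed asynchronous learning vector quantization}

\subsection{Model presentation}

Let the observations $\z^i_t$, for $1\le i\le M$ and $t\ge1$, be independent with law $\mu$. Let $\F_t$ be the $\sigma$-algebra generated by those with time index at most $t$. Processor $i$ is active on a deterministic set of times $T^i$ and uses deterministic steps $\varepsilon^i_t\in(0,1)$. The DALVQ algorithm is \eqref{e:model} with
\[
s^i(t)=-\Ind_{\{t\in T^i\}}\,\varepsilon^i_{t+1}H\big(\z^i_{t+1},w^i(t)\big),\qquad t\ge0.
\]
Both $w^i(t)$ and $w^\star(t)$ are $\F_t$-measurable. The following conditions are Assumptions 4.1--4.3 of \cite{Pat}.

\begin{assum}[Steps, activity and confinement]\label{a:alg}
There are constants $K_1,K_2>0$ such that, for every $t\ge0$,
\begin{enumerate}
\item $K_1/\max(t,1)\le\varepsilon^i_{t+1}\le K_2/\max(t,1)$ for all $i$;
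\item $t\in T^i$ for at least one $i$;
\item $w^i(t)\in\G^\kappa$ for all $i$, almost surely.
\end{enumerate}
\end{assum}

\subsection{Trajectory analysis}

\begin{lemma}\label{l:traj}
Under Assumptions \ref{a:mu}, \ref{a:weights}, \ref{a:conn} and \ref{a:alg}, there is a deterministic constant $c$ such that, almost surely, for all $i$ and $t\ge1$,
\[
w^\star(t)\in\G^\kappa,\qquad
\|w^i(t)-w^\star(t)\|\le\frac ct,\qquad
\|w^\star(t+1)-w^\star(t)\|\le\frac ct.
\]
\end{lemma}

The prototypes of the agreement vector are asymptotically separated on the event
\[
\Omega_{\rm sep}\triangleq\Big\{\liminf_{t\to\infty}\sep(w^\star(t))>0\Big\}.
\]
Assumption 4.4 of \cite{Pat} requires that $\Omega_{\rm sep}$ have probability one, and that $w^\star(t)\in\Dk$ almost surely for every $t$. We simply argue on $\Omega_{\rm sep}$, whatever its probability.

\subsection{Consistency of the DALVQ}

\begin{theorem}[Asynchronous Theorem]\label{t:main}
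Let Assumptions \ref{a:mu}, \ref{a:weights}, \ref{a:conn} and \ref{a:alg} hold. Then, almost surely, for all $i$ and $j$,
\begin{enumerate}
\item $w^\star(t)-w^i(t)\to0$,
\item $w^i(t)-w^j(t)\to0$,
\end{enumerate}
both at rate $O(1/t)$. Almost surely on $\Omega_{\rm sep}$, there is a random connected component $\Xi_\infty$ of $\{\nabla C=0\}\cap\G^\kappa$ such that
\begin{enumerate}
\setcounter{enumi}{2}
\item $\dist(w^\star(t),\Xi_\infty)\to0$,
\item $\dist(w^i(t),\Xi_\infty)\to0$ for all $i$.
\end{enumerate}
In particular, under Assumption 4.4 of \cite{Pat}, all four statements hold almost surely.
\end{theorem}

\subsection{The symmetry assumption}\label{s:sym}

Theorem \ref{t:main} contains Theorem 4.2 of \cite{Pat} under $(\mathrm{AsY})_1$. By Lemma \ref{l:mix}, it also contains that theorem for every $(\mathrm{AsY})_2$ network that satisfies \eqref{e:mix}. Lemma 3.2 of \cite{Pat} asserts that every $(\mathrm{AsY})_2$ network does so, but this is not correct. Symmetry makes the agreement algorithm converge \cite{BHOT}, yet it allows arbitrarily long periods without communication, and so gives no rate. No other proof can close this gap.

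\begin{prop}\label{p:counter}
There is a DALVQ algorithm with $\mu$ uniform on $[0,1]$ and $\kappa=M=2$ which satisfies $(\mathrm{AsY})_2$, Assumption \ref{a:alg} and Assumption 4.4 of \cite{Pat}, and for which statements 1--4 of Theorem \ref{t:main} all fail with probability at least $1/2$.
\end{prop}

\subsection{Annex}

\begin{proof}[\bf Proof of Lemma \ref{l:geo}]
{\bf Statement 1.} Assigning the points of $W_\ell(w)$ to $v_\ell$, rather than to their nearest prototype in $v$, gives
\[
C(v)\le\frac12\sum_\ell\int_{W_\ell(w)}\|(w_\ell-\z)+(v_\ell-w_\ell)\|^2\,d\mu(\z).
\]
Expand the square and use $\mu(W_\ell(w))\le1$.

{\bf Statement 2.} Put $\lambda=\|v-w\|$ and let $\z\in W_\ell(w)\cap W_k(v)$. If $k=\ell$, then $\|H(\z,v)-H(\z,w)\|\le\lambda$. If $k\ne\ell$, this norm is at most $2D$, and
\[
\|\z-w_\ell\|\le\|\z-w_k\|\le\|\z-v_k\|+\lambda\le\|\z-v_\ell\|+\lambda\le\|\z-w_\ell\|+2\lambda.
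\]
Hence $0\le\|\z-w_k\|^2-\|\z-w_\ell\|^2\le4D\lambda$. The middle expression is affine in $\z$, with gradient of norm $2\|w_k-w_\ell\|\ge2\delta$. Thus $W_\ell(w)\cap W_k(v)$ lies in a slab of width $2D\lambda/\delta$, and its $\mu$-measure is at most $pD^{d-1}\cdot2D\lambda/\delta$. Integrating, with fewer than $\kappa^2$ pairs $k\ne\ell$, we get
\[
\|h(v)-h(w)\|\le\lambda+\kappa^2\cdot2D\cdot2pD^d\lambda/\delta=L_\delta\lambda.
\]

{\bf Statement 3.} Take $0<\delta\le\sep(w)$. By statement 1, the remainder $C(v)-C(w)-\langle h(w),v-w\rangle$ is at most $\lambda^2/2$. By statement 1 with $v$ and $w$ exchanged, it is at least $\langle h(v)-h(w),v-w\rangle-\lambda^2/2\ge-(L_\delta+\frac12)\lambda^2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:mix}]
Let Assumption \ref{a:conn} hold, and put $B=\max(B_1,B_2)$, $N=2BM$ and $\eta=\alpha^N$. Fix $j$ and $r$, and write $x^i(t)=\phi^{i,j}(t,r)$. For $u\ge r+1$, let $\underline x(u)$ and $\overline x(u)$ be the least and the greatest of the values $x^i(t)$ with $1\le i\le M$ and $u-B<t\le u$. Since \eqref{e:agree} takes averages, the intervals $[\underline x(u),\overline x(u)]\subset[0,1]$ are nested. We claim that
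\begin{equation}\label{e:shrink}
\begin{aligned}
\underline x(u+N)-\underline x(u)&\ge\eta\,\big(x^j(u)-\underline x(u)\big),\\
\overline x(u)-\overline x(u+N)&\ge\eta\,\big(\overline x(u)-x^j(u)\big).
\end{aligned}
\end{equation}

Let $y$ be either $x-\underline x(u)$ or $\overline x(u)-x$. It satisfies \eqref{e:agree} for $t\ge u$ and is nonnegative at all times after $u-B$. For $t\ge u$, set
\[
S(t)=\{i:y^i(t)\ge\alpha^{t-u}y^j(u)\},
\]
so that $j\in S(u)$. By \eqref{e:agree}, if $(k,i)\in E(t)$, $\tau^{i,k}(t)\ge u$ and $k\in S(\tau^{i,k}(t))$, then $i\in S(t+1)$. The case $k=i$ shows that $S(t)\subset S(t+1)$. If $S(t)$ misses a processor, then some edge leaves $S(t)$ at a time $t'\in[t+B,t+2B)$. The value it carries is dated after $t'-B\ge t$, so $S(t+2B)$ is strictly larger than $S(t)$. Therefore $S(t)$ contains all processors once $t\ge u+N-2B$. In particular $y^i(t)\ge\eta\,y^j(u)$ for all $i$ and $u+N-B<t\le u+N$, which is \eqref{e:shrink}.

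Adding the two lines of \eqref{e:shrink} shows that, every $N$ steps, the length of the interval is multiplied by at most $1-\eta$. The intervals thus shrink to a point $\phi^j(r)\le1$, and the second part of \eqref{e:mix} holds with $\rho=(1-\eta)^{1/N}$ and $A=1/(1-\eta)$. The first line of \eqref{e:shrink} at $u=r+1$, where $x^j(u)=1$, gives $\phi^j(r)\ge\eta$.

Conversely, assume \eqref{e:mix} and choose $B_2$ with $A\rho^{B_2+1}<\eta$. Then $\phi^{i,j}(t+B_2,t-1)>0$ for all $i,j$ and $t\ge0$. An impulse spreads only along edges, so $E(t)\cup\dots\cup E(t+B_2-1)$ contains a path from $j$ to $i$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:traj}]
Replace the descent terms by zero from time $t$ on. The modified versions equal the original ones up to time $t$ and are only averaged afterwards, so they stay in the closed convex set $\G^\kappa$. By \eqref{e:super} and \eqref{e:mix} they converge to $w^\star(t)$. Hence $w^\star(t)\in\G^\kappa$.

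Since $\|H\|\le D$, there is a constant $c_0$ with $\sum_j\|s^j(r)\|\le c_0/(r+2)$ for all $r\ge-1$. By \eqref{e:star}, this bounds the increments of $w^\star$. Finally, subtract \eqref{e:star} from \eqref{e:super} and use $t+2\le(r+2)(1+t-r)$:
\[
\|w^i(t)-w^\star(t)\|\le Ac_0\sum_{r=-1}^{t-1}\frac{\rho^{t-r}}{r+2}\le\frac{Ac_0}{t+2}\sum_{k\ge1}(1+k)\rho^k.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Lemma \ref{l:traj} gives statements 1 and 2, and reduces statement 4 to statement 3. Fix an integer $n\ge1$. For $t\ge n$, let $I_t$ be the indicator of the event that $\sep(w^\star(r))\ge1/n$ for all $n\le r\le t$, and let $\Omega_n$ be the event that $I_t=1$ for all $t\ge n$. Since $\Omega_{\rm sep}=\bigcup_n\Omega_n$, it suffices to prove statement 3 almost surely on $\Omega_n$. Write
\[
L=L_{1/n},\qquad C_t=C(w^\star(t)),\qquad g_t=\|h(w^\star(t))\|\le D.
\]

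{\bf Step 1: a finite sum.} By \eqref{e:star} and the independence of the observations,
\[
\E\{w^\star(t+1)-w^\star(t)\mid\F_t\}=-\sum_j\gamma^j_t\,h(w^j(t)),
\qquad\gamma^j_t=\Ind_{\{t\in T^j\}}\phi^j(t)\varepsilon^j_{t+1}.
\]
By \eqref{e:mix} and Assumption \ref{a:alg}, $\eta K_1/t\le\sum_j\gamma^j_t\le MK_2/t$. When $I_t=1$, statement 2 of Lemma \ref{l:geo} and Lemma \ref{l:traj} give
\[
\langle h(w^\star(t)),h(w^j(t))\rangle\ge g_t^2-DLc/t.
\]
Apply statement 1 of Lemma \ref{l:geo} with $w=w^\star(t)$ and $v=w^\star(t+1)$. As $I_t$ is $\F_t$-measurable, $I_{t+1}\le I_t$ and $C\ge0$, we obtain
\[
\E\{I_{t+1}C_{t+1}\}\le\E\{I_tC_t\}-\frac{\eta K_1}{t}\,\E\{I_tg_t^2\}+\frac{MK_2DLc+c^2/2}{t^2}.
\]
Summing over $t\ge n$ shows that $\E\sum_{t\ge n}I_tg_t^2/t<\infty$. Thus $\sum_tg_t^2/t<\infty$ almost surely on $\Omega_n$. From now on we fix a trajectory in $\Omega_n$ for which this sum is finite and Lemma \ref{l:traj} holds.

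{\bf Step 2: the gradient vanishes.} For $t\ge n$, the same two lemmas give $|g_{t+1}-g_t|\le Lc/t$. Since $g_t$ is bounded,
\[
|g_{t+1}^3-g_t^3|\le3Lc\,\frac{g_t^2}{t}+O\Big(\frac1{t^2}\Big).
\]
The right side is summable, so $g_t$ converges. The limit is $0$, because $\sum_tg_t^2/t<\infty$.

{\bf Step 3: the limit set.} Let $\Lambda$ be the set of limit points of $w^\star(t)$. It is a nonempty compact subset of $\G^\kappa$, and $\dist(w^\star(t),\Lambda)\to0$. Each $w\in\Lambda$ has $\sep(w)\ge1/n$. By Lemma \ref{l:geo}, $h$ is continuous at $w$ and $\nabla C(w)=h(w)$, so Step 2 gives $\nabla C(w)=0$.

Suppose that $\Lambda$ is the union of two nonempty compact sets at distance $3b>0$. For large $t$, the point $w^\star(t)$ is within $b$ of one of them and moves by less than $b$. It therefore stays near the same one forever, and the other contains no limit point, a contradiction. Hence $\Lambda$ is connected, and we take for $\Xi_\infty$ the component of $\{\nabla C=0\}\cap\G^\kappa$ that contains it.
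\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:counter}]
{\bf The example.} Both processors are always active and there are no delays. For an integer $n\ge10$ to be chosen below, take
\[
w^1(0)=(\tfrac14,\tfrac34),\qquad w^2(0)=(\tfrac34,\tfrac14),\qquad\varepsilon^i_{t+1}=\frac2{t+n+1}.
\]
Call $t$ an exchange time if $t+n+1$ is a power of $2$. At these times let $a^{1,2}(t)=1/300$ and $a^{2,1}(t)=1/100$. At other times let both weights be zero. Then $(\mathrm{AsY})_2$ holds. Since $\varepsilon^i_{t+1}\le a^{i,i}(t)$, each new prototype is a convex combination of points of $[0,1]$, and Assumption \ref{a:alg} holds.

An exchange in \eqref{e:agree} contracts $x^1-x^2$ by a fixed factor and preserves $\frac34x^1+\frac14x^2$. Hence $\phi^1\equiv\frac34$, $\phi^2\equiv\frac14$ and $w^\star=\frac34w^1+\frac14w^2$. At a critical point each prototype is the midpoint of its cell, so the only critical points are $(\frac14,\frac34)$ and $(\frac34,\frac14)$.

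{\bf The gaps.} Put $\Delta^i=w^i_2-w^i_1$ and $\Delta^\star=\frac34\Delta^1+\frac14\Delta^2$. Fix a processor $i$, and write $U=|\Delta^i|$ and $m=(w^i_1+w^i_2)/2$. A CLVQ step with observation $\z\ne m$ changes $U$ into $(1-\varepsilon/2)U+\varepsilon|\z-m|$. An exchange alters the result by at most $0.02$. Thus, almost surely,
\[
(t+n+1)U(t+1)=(t+n)U(t)+2|\z^i_{t+1}-m(t)|+(t+n+1)\beta(t),
\]
where $|\beta(t)|\le0.02$ at exchange times and $\beta(t)=0$ otherwise. The conditional mean of $2|\z^i_{t+1}-m(t)|$ given $\F_t$ is $q(t)=\frac12+2(m(t)-\frac12)^2$. Both prototypes lie in $[0,1]$, so
\begin{equation}\label{e:q}
\tfrac12\le q(t)\le\tfrac12+\tfrac12(1-U(t))^2.
\end{equation}
The powers of $2$ not exceeding $t+n$ add up to less than $2(t+n)$. Summing the recursion therefore gives
\begin{equation}\label{e:U}
\left|U(t)-\frac{n/2+\sum_{r=0}^{t-1}q(r)}{t+n}\right|\le0.04+\frac{|Y^i(t)|}{t+n},
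\end{equation}
where $Y^i$ is a martingale starting at $0$ with increments bounded by $2$. For such a martingale, the Azuma--Hoeffding inequality states that $\mathbb P\{|Y^i(t)|>y\}\le2e^{-y^2/(8t)}$. So the bound
\begin{equation}\label{e:Y}
\max_{i=1,2}|Y^i(t)|\le0.01\,(t+n)
\end{equation}
fails with probability at most $4e^{-(t+n)/80000}$. Whenever it holds, \eqref{e:q} and \eqref{e:U} give $|\Delta^i(t)|\ge0.45$ for both processors.

{\bf Separation.} By the Borel--Cantelli lemma, \eqref{e:Y} holds almost surely for all large $t$. At those times $|\Delta^\star(t)|\ge\frac34\cdot0.45-\frac14>0$, so $\Omega_{\rm sep}$ has probability one. Moreover $\Delta^\star(0)=\frac14$. Given $\F_t$ and $\z^2_{t+1}$, the quantity $\Delta^\star(t+1)$ is a piecewise affine function of $\z^1_{t+1}$ with nonzero slopes, so it is almost surely nonzero. This verifies Assumption 4.4 of \cite{Pat}.

{\bf Failure of the conclusions.} Choose $n$ so large that, with probability at least $1/2$, \eqref{e:Y} holds for every $t$. On this event $U(t)\ge0.45$ for all $t$. Then $q(t)\le0.66$ by \eqref{e:q}, and $U(t)\le0.71$ by \eqref{e:U}. One iteration changes $\Delta^i$ by at most $2/(n+1)+0.02<0.9$, so neither gap ever changes sign. Consequently, for all $t$,
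\[
\Delta^1(t)\in[0.45,0.71],\quad\Delta^2(t)\in[-0.71,-0.45],\quad\Delta^\star(t)\in[0.16,0.42].
\]
These intervals are disjoint, so statements 1 and 2 fail. The two critical points have gaps $\pm\frac12$. Thus $w^\star$ approaches neither of them, and $w^1$ and $w^2$ do not approach the same one, so statements 3 and 4 fail.
\end{proof}

\end{document}
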